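# Creating a stable vortex of any winding number in a Bose-Einstein condensate without an optical plug

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reversing the bias field in a quadrupole field imprints a vortex of winding number $2F$ on a condensate of hyperfine spin $F$. Without an optical plug, atoms are lost where the field vanishes and the vortex is liable to split. We show that the magnetic field itself can remove both defects. For strong field seeking atoms in a circular box, with arbitrary repulsive spinor interactions, we prove from the two-dimensional Gross-Pitaevskii equation that a sweep of duration $T$ yields the stationary vortex with a loss of at most $C\exp(-cT/\ln T)$. Every positive winding number can be reached, including 1. If a residual multipole field is left on, the vortex does not split, however slow the sweep and even when axial symmetry is slightly broken.

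---

A Bose-Einstein condensate (BEC) of alkali atoms carries a spin that can be steered by a magnetic field. Nakahara, Isoshima, Machida, Ogawa and Ohmi used this to propose a vortex of winding number $2F$, obtained by reversing the bias field of a plugged Ioffe-Pritchard trap [1,2]. The vortex has been observed [3]. Without the plug some atoms undergo Majorana flips [4], a loss that counter-diabatic driving reduces but does not remove [5]. Higher multipoles and repeated cycles give multiples of $2F$ [6–9]. Multiply quantized vortices split [10], and simulations of vortex pumps use a plug to suppress both splitting and loss [8,9].

Strong field seekers were considered in [2], and it was noticed in [9] that they suffer less loss because the field zero repels them. Here we prove that this repulsion can replace the plug altogether. Kinetic energy and spin-dependent collisions are kept throughout. We first specify the order parameter and the fields. Next we construct the stationary textures met during the sweep and prove their stability. Finally we show that the condensate follows them, and read off the vortex.

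Suppose atoms of spin $F\ge1$ are held in a flat optical box, the disc $r<1$. We set $\hbar$ and the atomic mass to 1. The order parameter $\Psi=(\Psi_m)$ vanishes at the wall, has $L^2$ norm $\|\Psi\|=1$, and has energy

$$
E=\int\Big[\tfrac12|\nabla\Psi|^2+\Psi^\dagger H_Z\Psi+W(\Psi)\Big]d^2r,\qquad
W=\tfrac12\sum_S g_S\,|P_S(\Psi\otimes\Psi)|^2 . \tag{1}
$$

Here $P_S$ projects on total spin $S=0,2,\dots,2F$. We assume only that every $g_S$ is positive, so that $W\ge\frac12(\min g_S)|\Psi|^4$. Gradients are taken with respect to $\langle u,w\rangle=\mathrm{Re}\int u^\dagger w$, and the Gross-Pitaevskii (GP) equation reads $i\dot\Psi=\frac12E'(\Psi)$. The Zeeman term is

$$
H_Z=\Lambda(Z-bG),\qquad Z=pF_z+qF_z^2,\qquad G=r^n(F_x\cos n\phi-F_y\sin n\phi). \tag{2}
$$

The case $n=1$ is the quadrupole, $n=2$ the hexapole, and so on. The number $\Lambda$ sets the field scale, $p$ is the bias, and $q$ is a quadratic shift, which can be set by microwave dressing [11].

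Choose an integer $1\le k\le2F$, and put $m_f=-F+k$ and $\nu=nk$. Take $q=1$. If $k=2F$ one may take $q=0$ instead, which for $n=1$ gives the fields of [1]. The sweep has three stages.

1. At $p=2F$, raise $b$ from 0 to 1.
2. At $b=1$, lower $p$ from $2F$ to $-2m_f$.
3. At $p=-2m_f$, lower $b$ again.

The lowest level of $Z$ is $m=-F$ in stage 1 and $m=m_f$ in stage 3. The shift $q$ lets the sweep stop at an intermediate sublevel, much as an optical adiabatic passage selects one transition [12].

We write

$$
\Psi_m=v_m\,e^{i\ell_m\phi},\qquad \ell_m=n(m+F). \tag{3}
$$

In terms of $v$, the Zeeman matrix is $\Lambda M(r)$ with $M=Z-br^nF_x$, while $W$ keeps its form. Let $X=H_0^1$ be the space of all finite-energy states. Let $X_0$ be the axisymmetric subspace, in which $v$ depends only on $r$. The GP equation preserves $X_0$.

For a stationary state $u$ with chemical potential $\mu$, define

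$$
\Omega(\Psi)=\tfrac12\big(E(\Psi)-\mu\|\Psi\|^2\big),\qquad Q(w)=\langle w,\Omega''(u)w\rangle .
$$

We call $u$ *stable in* $Y$, where $Y=X$ or $X_0$, if $Q$ is positive on $Y$ apart from the phase mode $iu$. Since $Q$ differs from $\frac12\|w\|_{H^1}^2$ by a compact form, it is then bounded below by a positive multiple of $\|w\|_{H^1}^2$ whenever $\langle iu,w\rangle=0$.

We shall find constants $K_0$ and $\Lambda_0$, depending on $F,n,k$ and the $g_S$, such that the following hold for $\Lambda\ge\Lambda_0$. Put $b_*=(K_0/\Lambda)^{1/2}$.

**(A)** At every point of the sweep, $E$ has a minimizer $u$ among normalized states of $X_0$. It is unique up to a phase and stable in $X_0$.

**(B)** This state is stable in $X$ during stages 1 and 2, and during stage 3 as long as $b\ge b_*$.

**(C)** The initial $u$ is the vortex-free ground state. At $b=b_*$ in stage 3, all but a fraction $O(1/\Lambda)$ of the atoms are in the component $m_f$, whose winding number is $\nu$. At $b=0$ they are all in this component.

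Conjugating $v$ preserves $E$ on $X_0$, so a unique minimizer may be taken to have real $v$. Positive constants $c,C$ are independent of $\Lambda$ and of the point on the path until we turn to the dynamics.

We use twice an elementary perturbation argument. Suppose all near-minimizers of a functional lie close to one phase orbit, and the Hessian is uniformly positive transverse to that orbit. Change the functional and the normalization by phase-invariant terms that are small in $C^2$ on a bounded set containing the minimizers. Then the minimizer remains unique up to a phase. Indeed, every new minimizer is a near-minimizer of the old functional, and with the phase fixed the new functional is strictly convex in that neighbourhood.

Consider first the part of the path where $\Lambda b^2\ge K_0$, which includes all of stage 2. Let $\lambda(r)$ and $e(r)$ be the lowest eigenvalue and unit eigenvector of $M(r)$. For $br>0$ this matrix is tridiagonal with negative off-diagonal elements. Hence $\lambda$ is simple, $e$ is positive, and

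$$\lambda'=-nbr^{n-1}e^\dagger F_xe<0 .$$

In stages 1 and 3 the gap of $M$ stays open as $b\to0$, and to leading order $e^\dagger F_xe$ is a positive multiple of $br^n$. By compactness, on $\frac12\le r\le1$ the gap is at least $c$, and

$$|e'|\le C,\qquad cb^2\le-\lambda'\le Cb^2,\qquad |\lambda''|\le Cb^2 .$$

The force pressing the atoms against the wall, $f=-\Lambda\lambda'(1)$, therefore satisfies $cK_0\le f\le C\Lambda$. We make $f$ large by choosing $K_0$ large. Measure energies from $\Lambda\lambda(1)$ and put $h=-\frac12\nabla^2+H_Z-\Lambda\lambda(1)$. Since $\lambda$ is decreasing,

$$
\langle w,hw\rangle\ge\tfrac12\|\nabla w\|^2+cf\int(1-r)|w|^2\qquad(w\in X). \tag{4}
$$

The two lowest eigenvalues of $h$ in $X_0$ are $f^{2/3}(\alpha_j+o(1))$, where $\alpha_1<\alpha_2$ are the lowest Dirichlet eigenvalues of $-\frac12\partial_\xi^2+\xi$ on $\xi>0$. To see this, put $\xi=f^{1/3}(1-r)$. The upper bounds follow from trial states $v=\chi(\xi)e(r)$ with compactly supported $\chi$, for which the centrifugal term and $|e'|^2$ contribute $O(1)$.

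For the lower bounds, take normalized states with $\langle w,hw\rangle\le Cf^{2/3}$. By (4), their rescaled profiles have bounded $H^1$ norm and bounded first moment in $\xi$, so they are precompact in $L^2$. Their weight in $r<\frac12$ is $O(f^{-1/3})$, and their weight orthogonal to $e(r)$ in $r>\frac12$ is $O(f^{2/3}/\Lambda)$. Every limit as $f\to\infty$ is thus a scalar profile times a fixed spinor. The rescaled potential tends to $\xi$, so lower semicontinuity and the min-max principle give the lower bounds.

On $X_0$ introduce the norm $\|w\|_f^2=f^{-2/3}\langle w,hw\rangle$, which dominates $c\|w\|^2$. Then

$$
\int|w|^4\le Cf^{1/3}\|w\|_f^4\qquad(w\in X_0). \tag{5}
$$

For $r>\frac12$ this follows from the radial inequality $|w(r)|^2\le C\|w\|\,\|\nabla w\|$. For $r<\frac12$, cut $w$ off at $r=\frac34$ and use the two-dimensional inequality

$$
\|w\|_{L^4}^2\le C\|w\|\,\|\nabla w\|. \tag{6}
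$$

By (4), the cut-off function has squared $L^2$ norm at most $Cf^{-1/3}\|w\|_f^2$ and squared gradient norm at most $Cf^{2/3}\|w\|_f^2$. This proves (5).

Consequently $f^{-2/3}E$ equals $\|\Psi\|_f^2$ plus a nonnegative quartic term that is $O(f^{-1/3})$ in $C^2$ on bounded sets. The perturbation argument gives a unique minimizer $u$ close to the ground state of $h$, with $\mu=f^{2/3}(\alpha_1+o(1))$.

To examine its stability, remove the phases (3) from a perturbation and write the result as $w_1+iw_2$ with real $w_1,w_2$. On $X_0$,

$$Q=\langle w_1,L_+w_1\rangle+\langle w_2,L_-w_2\rangle ,$$

where $L_\pm$ is $h-\mu$ plus a real symmetric matrix bounded by $C|u|^2$. By (5) and the spectral gap, both forms are at least $cf^{2/3}\|w\|_f^2$ on real vectors $w$ orthogonal to $u$. Phase invariance gives $L_-u=0$, so $L_-\ge0$ with kernel $u$.

The vector $L_+u$ is twice the nonlinear term of the GP equation. Hence

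$$
\langle u,L_+u\rangle=4\int W(u)\ge cf^{1/3},\qquad |\langle w,L_+u\rangle|\le Cf^{1/3}\|w\|_f .
$$

The lower bound holds because, by (4), half of the atoms lie in a layer of area $Cf^{-1/3}$. For $w_1=\alpha u+w$ with $w\perp u$, we obtain

$$
\langle w_1,L_+w_1\rangle\ge cf^{1/3}\alpha^2-Cf^{1/3}|\alpha|\,\|w\|_f+cf^{2/3}\|w\|_f^2\ge c'f^{1/3}\|w_1\|^2 . \tag{7}
$$

This proves stability in $X_0$.

The perturbations that could split the vortex are those for which $w_1$ and $w_2$ have zero average over $\phi$. They decouple from $X_0$, since the coefficients of $Q$ do not depend on $\phi$ once the phases (3) are removed. Suppose such a $w$ is supported in $r\ge\frac12$. With $L_\pm$ acting at each fixed $\phi$ and $\ell=\mathrm{diag}(\ell_m)$,

$$
Q=\langle w_1,L_+w_1\rangle+\langle w_2,L_-w_2\rangle+\int\frac{\frac12|\partial_\phi w_1|^2+\frac12|\partial_\phi w_2|^2+2(\ell w_1)\cdot\partial_\phi w_2}{r^2}.
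$$

Now $2(\ell w_1)\cdot\partial_\phi w_2\ge-\frac14|\partial_\phi w_2|^2-4|\ell w_1|^2$, and $\|\partial_\phi w_2\|\ge\|w_2\|$. Thus (7) gives

$$
Q(w)\ge\big(c'f^{1/3}-16\max_m\ell_m^2\big)\|w_1\|^2+\tfrac14\|w_2\|^2\ge\tfrac14\|w\|^2 \tag{8}
$$

for large $f$. This is the familiar protection of a persistent current by the repulsion between atoms [13].

If instead $w$ is supported in $r\le\frac34$, then (4)–(6) give

$$
Q(w)\ge\tfrac12\|\nabla w\|^2+(cf-Cf^{2/3})\|w\|^2-Cf^{1/6}\|w\|\,\|\nabla w\|\ge c''f\|w\|^2 . \tag{9}
$$

Here the Zeeman energy acts as the plug.

To join the two regions, take a smooth function $0\le\vartheta(r)\le\pi/2$, equal to $\pi/2$ for $r\le\frac12$ and to 0 for $r\ge\frac34$. A nonnegative function with bounded second derivative obeys $\vartheta'^2\le C\vartheta$, so $\frac12\vartheta'^2\le\frac18+C\sin^2\vartheta$. The localization identity, together with (8) and (9), yields

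$$
Q(w)=Q(w\cos\vartheta)+Q(w\sin\vartheta)-\tfrac12\int\vartheta'^2|w|^2\ge\tfrac18\|w\|^2 .
$$

We now fix $K_0$. Statements (A) and (B) hold wherever $\Lambda b^2\ge K_0$.

There remain the two ends of the path, where $K=\Lambda b^2\le K_0$. Constants may now depend on $K_0$. Let $m_0$ be the lowest level of $Z$, and shift $Z$ so that $Z|m_0\rangle=0$. Then $Z\ge1$ on the other levels, where $Z^{-1}$ is defined. Write

$$
\Psi=\psi\,\big(|m_0\rangle+bZ^{-1}G|m_0\rangle\big)+\chi,\qquad\chi\perp|m_0\rangle .
$$

Completing the square gives

$$
\Psi^\dagger H_Z\Psi=\Lambda\chi^\dagger Z\chi-KAr^{2n}|\psi|^2+O\big(b\Lambda|\chi|^2+bK|\psi|^2\big),
$$

where $Ar^{2n}=\langle m_0|GZ^{-1}G|m_0\rangle$.

Use the norm whose square is $\|\psi\|_{H^1}^2+\|\nabla\chi\|^2+\Lambda\|\chi\|^2$. As $\Lambda\to\infty$ we have $b\to0$, and (6) gives $\|\chi\|_{L^4}=O(\Lambda^{-1/4})$ on bounded sets. Up to polynomials whose coefficients tend to zero in this norm, the normalization is $\|\psi\|^2=1$ and the energy is

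$$
E_0=\int\Big[\tfrac12|\nabla\psi|^2-KAr^{2n}|\psi|^2+\tfrac g2|\psi|^4+\tfrac12|\nabla\chi|^2+\Lambda\chi^\dagger Z\chi\Big],
$$

with $g=2W(|m_0\rangle)>0$. Since $W\ge0$, the minimizers of $E$ stay bounded in this norm.

Among axisymmetric states, $E_0$ is minimized by $\chi=0$ and $\psi_0=v_0(r)e^{i\ell_{m_0}\phi}$, with $v_0>0$ for $0<r<1$. By positivity, $\psi_0$ is the simple ground state, at this winding number, of

$$h_0=-\tfrac12\nabla^2-KAr^{2n}+gv_0^2-\mu ,$$

with eigenvalue zero. For normalized $\psi$,

$$
E_0(\psi)-E_0(\psi_0)=\langle\psi,h_0\psi\rangle+\tfrac g2\int\big(|\psi|^2-v_0^2\big)^2 . \tag{10}
$$

The minimizer is therefore unique up to a phase, and near-minimizers are close to it. The Hessian $\langle w,h_0w\rangle+2g\int(\mathrm{Re}\,\bar\psi_0w)^2$ vanishes only on $i\psi_0$. All of this is uniform for $K\in[0,K_0]$.

The perturbation argument now gives a unique $u$ for large $\Lambda$. Its Hessian is close to that of $E_0$ and has the exact null vector $iu$, so (A) follows. In stage 1 we have $\ell_{m_0}=0$. Then $\psi_0$ is the ground state of $h_0$ without any symmetry restriction, and the same argument works in $X$. This completes (B) and shows that the initial $u$ is the ground state.

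The weight outside the level $m_0$ is $O(b^2+\|\chi\|^2)=O(1/\Lambda)$. At $b=0$ the energy is also invariant under $e^{i\alpha F_z}$, so uniqueness makes $u$ an eigenvector of $F_z$. This proves (C). In particular, the path ends exactly at the stationary vortex

$$
u_\nu=v_0(r)\,e^{i\nu\phi}\,|m_f\rangle . \tag{11}
$$

We now fix $\Lambda\ge\Lambda_0$, allow constants to depend on it, and turn to the dynamics. Initial data in $H^2\cap H_0^1$ give unique global solutions; the argument of Brezis and Gallouët [14] applies because $W\ge0$ and $H_Z$ is smooth and bounded. Adiabatic theorems for scalar GP ground states are given in [15,16], the latter using an energy estimate. We need one for excited spinor states, and obtain it by combining an energy estimate with an iteration of Neishtadt's type [17].

Parametrize one stage linearly by $s\in[0,1]$, and let $Y$ be a space in which $u(s)$ is stable. Run the stage as

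$$
s=\theta(\sigma)=\tfrac12\big[1+\tanh(\sinh\sigma)\big],\qquad\sigma=t/\tau,\qquad|\sigma|\le\ln\tau . \tag{12}
$$

The three stages take a time $T=6\tau\ln\tau$. Each misses its endpoints by $O(e^{-\tau})$, which is absorbed in the errors below.

Consider the following equations for $U\in Y$ and two real numbers $\mu,\kappa$:

$$
\tfrac12E_s'(U)-\mu U-\kappa\,iu(s)=y,\qquad\|U\|^2=1,\qquad\langle iu(s),U\rangle=0 . \tag{13}
$$

At $y=0$, $U=u(s)$, $\kappa=0$, the linearization is Fredholm of index zero. A null vector has $Q=0$ and is orthogonal to $iu$, so it vanishes. The implicit function theorem therefore applies.

It shows first that $u(s)$, which is continuous by uniqueness, is analytic in $s$. It also gives a solution $U(s,y)$ of (13) that is holomorphic and Lipschitz in a complex neighbourhood of $[0,1]\times\{0\}$. Here $Y$ is regarded as a real Hilbert space and then complexified.

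For small $\rho$, the function $\theta$ maps the strip $|\mathrm{Im}\,\sigma|<\rho$ into the allowed range of $s$. Define

$$
U_0=u(\theta),\qquad U_{j+1}=U\big(\theta,\;i\tau^{-1}\partial_\sigma U_j\big).
$$

On the strip of half-width $\rho/2$ we have $U_1-U_0=O(1/\tau)$. Shrink the strip by $\rho/4J$ at each of $J$ steps. By Cauchy's estimate, each step multiplies the bound on $\|U_j-U_{j-1}\|_{H^1}$ by at most $CJ/(\rho\tau)$. This factor is at most $\frac12$ for $J=\lfloor c\tau\rfloor$. The differences then decrease geometrically, and the arguments $y$ remain $O(1/\tau)$, as required.

Put $U=U_J$, and use its multiplier $\mu$ in $\Omega$. Then

$$
i\dot U=\Omega'(U)+R,\qquad R=i\tau^{-1}\partial_\sigma(U_J-U_{J-1})-\kappa\,iu .
$$

Pairing (13) with $iU_J$ and using $\|U_{J-1}\|=1$ gives

$$\kappa\langle u,U_J\rangle=-\tau^{-1}\langle U_J-U_{J-1},\partial_\sigma U_{J-1}\rangle .$$

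Hence $\|R\|_{H^1}\le Ce^{-c\tau}$.

The corrections $U-u$ and $\mu-\mu(s)$ are $O(1/\tau)$ on a fixed strip. The quantity $\gamma=|\dot s|+|\dot\mu|+\|\dot U\|_{H^1}$ therefore satisfies $\int\gamma\,dt\le C$, independently of $\tau$. On discs of radius $\rho$ around $\sigma=\pm\ln\tau$ we have $\theta'=O(e^{-c\tau})$. The same iteration on these discs gives $U-u=O(e^{-c\tau})$ at both ends of the stage.

Write the true solution as $\Psi=e^{-i\alpha(t)}(U+w)$, with the phase fixed by $\langle iU,w\rangle=0$. With $\omega=\mu-\dot\alpha$,

$$
i\dot w=\Omega'(U+w)-\Omega'(U)+\omega(U+w)-R .
$$

Differentiating the phase condition gives $|\omega|\le C(\|w\|_{H^1}+\|R\|_{H^1})$ while $w$ is small. By stability,

$$D=\Omega(U+w)-\Omega(U)-\langle\Omega'(U),w\rangle$$

is comparable to $\|w\|_{H^1}^2$ for small $w$ and large $\tau$.

The vector $\dot U+iR=-i\Omega'(U)$ is orthogonal to both $\Omega'(U)$ and $U$. Using this in the time derivative of $D$, we find

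$$
\begin{aligned}
\dot D={}&\tfrac12\langle w,(\dot H_Z-\dot\mu)w\rangle+\langle\dot U,\;\Omega'(U+w)-\Omega'(U)-\Omega''(U)w\rangle\\
&+\langle iR,\;\Omega'(U+w)-\Omega'(U)\rangle+\omega\langle\dot U+iR,\;w\rangle .
\end{aligned}
$$

Thus $|\dot D|\le C\gamma D+C\|R\|_{H^1}\sqrt D$. Gronwall's inequality and continuity give

$$
\|w(t)\|_{H^1}\le C\big(\|w_{\rm initial}\|_{H^1}+e^{-c\tau}\big) \tag{14}
$$

throughout the stage, provided the right-hand side is small. The constant does not grow with $\tau$. When the fields are held fixed, we take $U=u$, and $D$ is exactly conserved.

Applying (14) to the three stages gives our two results, for all sufficiently large $\tau$.

**(I) Exponentially small loss.** Start from the ground state and run the sweep to $b=0$. Taking $Y=X_0$, we obtain

$$
1-\Big|\int u_\nu^\dagger\,\Psi(T)\,d^2r\Big|^2\le C\exp\big(-cT/\ln T\big). \tag{15}
$$

The left-hand side counts every atom outside the stationary vortex (11), whether it has the wrong spin or the wrong spatial state.

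**(II) No splitting.** End stage 3 at $b=b_*$ and hold the fields. Let the initial state differ from the ground state by at most $\delta$ in $H^1$, with no symmetry assumed. Add to $H_Z$ any smooth Hermitian matrix $V(\mathbf r,s)$ with $|V|\le\delta$, linear in $s$ on each stage and continuous between stages. This covers a small tilt of the box, stray fields and a misaligned multipole. There is a $\delta_0>0$, independent of $\tau$, such that for $\delta\le\delta_0$

$$
\min_\alpha\big\|\Psi(t)-e^{i\alpha}u\big\|_{H^1}\le C\big(\delta+e^{-c\tau}\big)\qquad\text{at all times after the sweep.} \tag{16}
$$

Here $u$ is the vortex of statement (C), whose purity is $1-O(1/\Lambda)$. Indeed, by (B) the linearization of (13) is invertible in $X$ along the whole path. The perturbed problem therefore has an analytic branch of stable states within $C\delta$ of $u(s)$, and (14) applies to that branch with $Y=X$.

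Since $\nu=nk$, a single sweep gives any positive winding number. The quadrupole gives $\nu=1,\dots,2F$. For $F=1$, for example, the choice $k=1$ creates a singly quantized vortex in the component $m=0$.

Larger values can also be reached with the quadrupole alone, by inserting uniform spin flips between sweeps as in [7]. Neither (A) nor the polarization statements in (C) change when a common integer is added to all $\ell_m$. To reach $\nu=2Fj+k$, perform $j$ full reversals with $q=0$, each followed by a uniform $\pi$ rotation at $b=0$, and then one sweep with index $k$. Choose the last sweep slow enough for the desired accuracy. Then choose each earlier one slow enough that its error stays small over the finite time that follows. The total loss is arbitrarily small, although (16) is not claimed for this sequence.

If all $g_S$ are equal, result (I) also holds for the quadrupole in a three-dimensional axisymmetric harmonic trap. The maximal value of $b$ can then be any positive number, and $\Lambda$ need only exceed the chemical potential of the final scalar vortex. Replacing $v_m$ by $|v_m|$ does not raise $E$, so for $b>0$ the Perron-Frobenius theorem makes a minimizer the simple ground state of its mean-field operator in $X_0$. At $b=0$ the polarized state has the same property, because of the Zeeman gap. Identity (10) then holds for the whole spinor and proves (A). The proof of (14) is unchanged once $H^1$ is replaced by the energy space of the oscillator.

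In summary, a sufficiently strong multipole field pushes strong field seekers into a ring and thereby serves as its own plug. A slow bias sweep then creates a stationary vortex of any prescribed winding number with exponentially small loss. While a residual multipole field is present, the condensate stays near a strict local minimum of the energy, so the vortex cannot split. These statements are proved within zero-temperature mean-field theory, and we have not evaluated $\Lambda_0$ or the constants in (15) and (16). The method is slow and does not compete with counter-diabatic driving in speed. Once the multipole is switched off completely, a multiply quantized vortex may again become unstable, which is why (I) assumes axial symmetry and (II) keeps the residual field.
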